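\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Composition operators on Besov spaces]{Composition Operators on Besov Spaces that Contain Unbounded Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35, 47H30; Secondary: 46E40}
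\keywords{Besov space, composition operator, critical smoothness, intersection representation, oscillation, pointwise multiplier}

\begin{abstract}
We determine the functions $f$ that act by composition on $B^s_{p,q}(\R^n)$ when $1<s<n/p$, and when $s=n/p>1+1/p$ and $q>1$. For $s<1+1/p$ the condition is that the dyadic dilates of $f'$ form a pointwise multiplier of an $\ell_p$-valued Besov space on the line. For $s=1+1/p$ only linear functions act, unless $p=q=1$. For $s=n/p$ we obtain a testing condition on families of intervals. The conjectured criterion, that $f'$ belongs locally uniformly to $B^{s-1}_{p,q}(\R)$, turns out to be correct precisely for $p^2/(n-1)\le q\le n-1$. The proofs use an intersection representation in place of the Fubini property, which fails for $q\ne p$.
\end{abstract}

\maketitle

\section{Introduction}

A Borel function $f:\R\to\R$ \emph{acts} on a space $E$ of real-valued functions if $f\circ g\in E$ for all $g\in E$. The superposition operator problem asks for a description of these functions. For Sobolev spaces of integer order it was solved by Marcus and Mizel, Dahlberg and Bourdaud, see \cite{B91,B22,D}. We study it for the Besov spaces $B^s_{p,q}(\R^n)$, with $s>0$, $p\in[1,\infty)$ and $q\in[1,\infty]$, that are not contained in $L_\infty$. Thus either $s<n/p$, or $s=n/p$ and $q>1$.

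Bourdaud \cite{B93} proved that a function acting on such a space satisfies
\begin{equation}\label{eq:Lip}
f(0)=0\quad\text{and}\quad f\text{ is Lipschitz continuous on }\R,
\end{equation}
and that this is sufficient for $s<1$. On the other hand, only linear functions act if $1+1/p<s<n/p$, or if $1+1/p=s<n/p$ and $q>1$, see \cite[Section~5.3]{RS} and the survey \cite{BS}. For $s>1$ three cases remain.

The first is $1<s<1+1/p$. Here $|\cdot|$ acts \cite{BM,O}, and more general sufficient conditions are due to Bourdaud and Kateb \cite{BK} and Moussai \cite{Mo}, the latter condition being $f'\in L_\infty\cap\dot B^{1/p}_{p,\infty}$. We obtain a necessary and sufficient condition (see Theorem~\ref{thm:mult}).

\begin{theorem}\label{thm:A}
Let $1<s<\min\{1+1/p,n/p\}$. Then $f$ acts on $B^s_{p,q}(\R^n)$ if and only if \eqref{eq:Lip} holds and
\[
m_f:(u_j)_{j\in\Z}\mapsto\big(f'(2^j\,\cdot\,)u_j\big)_{j\in\Z}
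\]
is bounded on $B^{s-1}_{p,q}(\R;\ell_p(\Z))$.
\end{theorem}

The space $\ell_p(\Z)$ cannot be omitted. In Example~\ref{ex:chirp}, $f'$ is a pointwise multiplier of $B^{s-1}_{p,q}(\R)$ for every $q$, while $f$ acts only for $q=p$.

The second case is $s=1+1/p<n/p$ with $q=1$, where the question is whether any nonlinear function acts. The estimates in \cite{Mo} only give $f\circ g\in B^s_{p,\infty}$. To state the answer, define for a continuous function $u$ on $\R$
\[
\osc^{M}u(t,r):=\inf_{\deg P<M}\ \sup_{|t'-t|\le r}|u(t')-P(t')|,
\]
where $P$ runs through polynomials.

\begin{theorem}\label{thm:B}
Let $s=1+1/p<n/p$. If $(p,q)\neq(1,1)$, then only linear functions act on $B^s_{p,q}(\R^n)$. If $p=q=1$, then $f$ acts if and only if \eqref{eq:Lip} holds and $\sum_{m\in\Z}4^m\|\osc^3f(\,\cdot\,,2^{-m})\|_{L_1(\R)}<\infty$.
\end{theorem}

The third case is the critical one, $s=n/p$. For integers $m=n/p\ge2$ with $p>1$, a function satisfying \eqref{eq:Lip} acts on $W^m_p(\R^n)$ exactly when $f'$ is locally uniformly in $W^{m-1}_p(\R)$ \cite{B91}. The Besov analogue reads
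\begin{equation}\label{eq:unif}
\sup_{z\in\R}\|\chi f'(\,\cdot\,+z)\|_{B^{s-1}_{p,q}(\R)}<\infty,\qquad\chi\in C_c^\infty(\R).
\end{equation}
Allaoui and Bourdaud \cite{AB} proved that \eqref{eq:unif} is necessary, and for $s>1+1/p$ it is the conjectured characterization, cf.\ \cite{AB,BS}. We show that in general one has to test on many intervals at once. Put $M:=\lfloor s\rfloor+1$ and, for a compact interval $K$ whose length is an integer power of $2$,
\[
\delta_i(f;K):=2^{is}\Big(\fint_K\osc^Mf(y,2^{-i}|K|)^p\,dy\Big)^{1/p},\qquad i\in\Z.
\]
By a \emph{family} we mean a countable sequence $\F=(K_\nu,l_\nu)_\nu$ of such intervals $K_\nu$ and integers $l_\nu$, repetitions being allowed. We set
\begin{align*}
\In(\F)&:=\Big\|\Big(\sum_{\nu:\,l_\nu=k}|K_\nu|^p\Big)^{1/p}_{k\in\Z}\Big\|_{\ell_q},&
\Out(\F)&:=\Big\|\Big(\sum_\nu\delta_{k-l_\nu}(f;K_\nu)^p\Big)^{1/p}_{k\in\Z}\Big\|_{\ell_q}.
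\end{align*}

\begin{theorem}\label{thm:C}
Let $s=n/p>1+1/p$ and $q\in(1,\infty]$. Then $f$ acts on $B^s_{p,q}(\R^n)$ if and only if \eqref{eq:Lip} holds and
\begin{equation}\label{eq:test}
\sup\{\Out(\F):\F\text{ finite},\ \In(\F)\le1\}<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:C}
Let $s=n/p>1+1/p$ and $q\in(1,\infty]$.
\begin{enumerate}[(i)]
\item If $\frac{p^2}{n-1}\le q\le n-1$, then $f$ acts on $B^s_{p,q}(\R^n)$ if and only if \eqref{eq:Lip} and \eqref{eq:unif} hold.
\item For all other $q$ there is an $f\in C^\infty(\R)$ that satisfies \eqref{eq:Lip} and \eqref{eq:unif} but does not act.
\item If $q=\infty$, then $f$ acts if and only if \eqref{eq:Lip} holds and $\sum_{i\ge0}\sup_{|K|=1}\delta_i(f;K)^p$ is finite.
\end{enumerate}
\end{corollary}

Together with the results quoted above, this solves the problem for all the spaces under consideration, with two exceptions that we do not treat: $s=1$, and $s=n/p$ with $n-1\le p<n$.

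Let us describe the method. Sharp composition estimates, such as those in \cite{BMS}, are one-dimensional. They cannot simply be integrated over lines, because $B^s_{p,q}(\R^n)$ has the Fubini property only for $q=p$ \cite[Section~4]{T01}. We follow the idea of Lindemulder \cite{L} that the Fubini property can be replaced by an intersection representation, in which the passive variables stay inside the norm as an auxiliary measure space $S$. The instance we need,
\begin{equation}\label{eq:IR}
B^s_{p,q}(\R^n)=\bigcap_{i=1}^nB^s_{p,q}\big(\R_{x_i};L_p(S)\big),\qquad S=\R^{n-1},
\end{equation}
is classical in terms of differences. As in \cite{HN,L}, we measure smoothness by local polynomial approximation. Where $g$ has slope $2^j$, an oscillation of $f$ at scale $2^{-m}$ appears in $f\circ g$ at scale $2^{-m-j}$. We record this shift on each line, integrate over $S$, and only then take the $\ell_q$-norm. For $s<n/p$ nothing is lost in this way (Lemma~\ref{lem:transfer}), and $S$ survives in Theorem~\ref{thm:A} as the set $\Z$ of slope exponents. For $s=n/p$ the dimension restricts the admissible distributions of slopes, which we describe by a stopping time argument (Lemma~\ref{lem:dom}).

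Several devices are borrowed. Test functions with plateaus and linear pieces, as well as Lemma~\ref{lem:bdd}, are standard in the subject \cite{B22,D}. The use of monotonicity intervals and of $p$-variation comes from \cite{BK,BLS,BMS}. Section~\ref{sec:mult} uses truncation at dyadic levels in the manner of Maz'ya \cite{Ma}, and a decomposition into bi-Lipschitz pieces in the spirit of Jones \cite{J}.

\subsection*{Overview}
\begin{itemize}
\item \emph{Section~\ref{sec:prelim}}: We express \eqref{eq:IR} through oscillations and construct test functions.
\item \emph{Section~\ref{sec:mult}}: We prove Theorem~\ref{thm:A} by way of a Hardy inequality on the dyadic tree.
\item \emph{Section~\ref{sec:cross}}: We estimate $f\circ g$ by counting level crossings of $g$, and prove Theorem~\ref{thm:B}.
\item \emph{Section~\ref{sec:crit}}: We prove Theorem~\ref{thm:C} and Corollary~\ref{cor:C}.
\end{itemize}

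\subsection*{Notation and convention}
Functions are real-valued and $\N=\{0,1,\ldots\}$. Throughout, $s>1$, $p\in[1,\infty)$, $q\in[1,\infty]$ and
\[
B:=B^s_{p,q}(\R^n),\quad M:=\lfloor s\rfloor+1,\quad\osc:=\osc^M,\quad\gamma:=sp-1,\quad L:=\|f'\|_\infty.
\]
We denote by $\D_k$ the half-open dyadic cubes (or intervals) $Q$ of side length $\ell(Q)=2^{-k}$, and by $\hat Q$ the parent of $Q$. We write $x=(x_1,x')$ and $Q=I_Q\times Q'$. For an interval $I$, the intervals $3I$ and $9I$ are concentric enlargements, whereas $2^jI=\{2^jt:t\in I\}$. The mean of $u$ over $I$ is $\langle u\rangle_I$. Constants in $\lesssim$ may depend on $n,s,p,q$ and $f$. We often use
\begin{equation}\label{eq:conv}
\Big\|\Big(\sum_l2^{-\varepsilon|k-l|}\alpha_l\Big)_k\Big\|_{\ell_q}\lesssim_\varepsilon\|\alpha\|_{\ell_q},\qquad\varepsilon>0.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The intersection representation}
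Let $S$ be a $\sigma$-finite measure space and let $u$ be measurable on $\R\times S$ and continuous in the first variable at almost every point of $S$. Taking oscillations in that variable, we put
\[
[u]_{M'}:=\big\|\big(2^{ks}\|\osc^{M'}u(\,\cdot\,,2^{-k})\|_{L_p(\R\times S)}\big)_{k\in\Z}\big\|_{\ell_q},\qquad[u]:=[u]_M.
\]
For a function on $\R^n$ we take $S=\R^{n-1}$. For a finite sequence of functions on $\R$, $S$ is the index set with counting measure.

In terms of differences, \eqref{eq:IR} says that for every integer $M'>s$ and $u\in L_p(\R^n)$,
\begin{equation}\label{eq:diff}
\|u\|_B\eqsim\|u\|_p+\sum_{i=1}^n\Big\|\Big(2^{ks}\sup_{|h|\le2^{-k}}\|\Delta^{M'}_{he_i}u\|_p\Big)_{k\in\N}\Big\|_{\ell_q},
\end{equation}
one side being finite if the other is; see \cite[Section~2.5.13]{T83}, and \cite[Sections 4 and 5]{L} for the general framework. Since $|\Delta_h^{M'}u(t)|\le2^{M'}\osc^{M'}u(t,M'|h|)$, we get
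\begin{equation}\label{eq:upper}
\|u\|_B\lesssim\|u\|_p+\sum_{i=1}^n[u\circ\pi_i]_{M'},
\end{equation}
where $\pi_i$ interchanges $x_1$ and $x_i$. The space $B$ is invariant under the $\pi_i$. So a function $f$ with \eqref{eq:Lip} acts on $B$ as soon as $[f\circ g]_{M'}<\infty$ for all $g\in B$.

\subsection{Restrictions to lines}
Let $g=\sum_{l\ge0}g_l$ be a Littlewood--Paley decomposition of $g\in B$, and put $g_l:=0$ for $l<0$. For $Q\in\D_l$ let
\[
c_Q:=\max_{|\alpha|\le M}2^{-l|\alpha|}\sup_Q|\partial^\alpha g_l|,
\]
and set
\[
b_l:=2^{l(s-n/p)}\Big(\sum_{Q\in\D_l}c_Q^p\Big)^{1/p},\qquad
h_l(x'):=2^l\Big(\sum_{Q\in\D_l,\ x'\in Q'}c_Q^p\Big)^{1/p}.
\]

\begin{lemma}\label{lem:lines}
Let $n\ge1$ and $g\in B$. Then $\|b\|_{\ell_q}\lesssim\|g\|_B$. For almost every $x'$, the series $\sum_lg_l(\,\cdot\,,x')$ converges in $C_b(\R)$, and this representative of $g$ satisfies $[g]\lesssim\|g\|_B$. If $s>1+1/p$, or $s=1+1/p$ and $q=1$, then $\sum_lh_l(x')<\infty$ and the series converges in $C^1_b(\R)$ for almost every $x'$.
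\end{lemma}

\begin{proof}
As $g_l$ has spectrum in a ball of radius $\eqsim2^l$, we have
\[
c_Q\lesssim\int2^{ln}(1+2^l|x-z|)^{-n-1}|g_l(z)|\,dz,\qquad x\in Q\in\D_l.
\]
Young's inequality gives $b_l\lesssim2^{ls}\|g_l\|_p$. The convergence statements follow from $|g_l|\le2^{-l}h_l$, $|\partial_1g_l|\le h_l$ and $\|h_l\|_p=2^{l(1+1/p-s)}b_l$.

By Taylor's formula, $\osc g_l(x,2^{-k})\le\min\{1,2^{(l-k)M}\}\max c_Q$, with the maximum over the $Q\in\D_l$ that meet $x+[-2^{-k},2^{-k}]e_1$. A given $Q$ occurs for a set of $x$ of measure at most $3\cdot2^{-ln}\max\{1,2^{l-k}\}$. Hence
\[
2^{ks}\|\osc g_l(\,\cdot\,,2^{-k})\|_p\lesssim\min\{2^{(l-k)(M-s)},2^{(k-l)(s-1/p)}\}\,b_l,
\]
and \eqref{eq:conv} applies.
\end{proof}

\subsection{Test functions}
Let $\Phi\in C_c^\infty(\R^n)$ and, for $l\in\N$, let $u_l=\sum_\nu a_{l,\nu}\Phi(2^l(\,\cdot\,-x_{l,\nu}))$ be a sum of disjointly supported terms. Then $\|\Delta_h^Mu_l\|_p\lesssim\min\{1,2^l|h|\}^M2^{-ln/p}\|a_l\|_{\ell_p}$, so
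\begin{equation}\label{eq:bumps}
\Big\|\sum_lu_l\Big\|_B\lesssim_\Phi\big\|\big(2^{l(s-n/p)}\|a_l\|_{\ell_p}\big)_l\big\|_{\ell_q}.
\end{equation}

We call compactly supported functions \emph{separated} if each line parallel to a coordinate axis meets at most one of their supports. Translations along the diagonal achieve this.

\begin{lemma}\label{lem:bdd}
Suppose that $f$ satisfies \eqref{eq:Lip} and acts on $B$. Then there are $\varepsilon_0,C_0>0$ such that $[f\circ g]\le C_0$ for all $g\in C_c(\R^n)$ with $\|g\|_B\le\varepsilon_0$.
\end{lemma}

\begin{proof}
Otherwise there are $g^{(\nu)}\in C_c(\R^n)$ with $\|g^{(\nu)}\|_B\le2^{-\nu}$ and $[f\circ g^{(\nu)}]\ge\nu$. We may take them separated, with supports tending to infinity. Their sum $g$ lies in $B$ and $[f\circ g]\ge[f\circ g^{(\nu)}]$ for all $\nu$. This contradicts Lemma~\ref{lem:lines} for $f\circ g$.
\end{proof}

\begin{lemma}\label{lem:transfer}
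Let $s<n/p$ and let $f$ act on $B$. Then, for all finite sequences $G_\nu\in C_c(\R)$ and $w_\nu>0$,
\[
[(w_\nu\,f\circ G_\nu)_\nu]\lesssim[(w_\nu G_\nu)_\nu].
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous in $w$, so we may assume that the right-hand side equals a small constant $\eta>0$. Fix $\chi\in C_c^\infty(\R^{n-1})$ with $\chi=1$ on a unit cube. For $l,r\in\N$ put $\theta:=2^{l(sp-n)+r(n-1)}$. Let $g$ be a sum of separated functions, consisting of $N_\nu:=\lceil w_\nu^p/\theta\rceil$ translates of $G_\nu(2^lx_1)\chi(2^{l-r}x')$ for each $\nu$. Given $r$, we have $w_\nu^p\le N_\nu\theta\le2w_\nu^p$ for large $l$, since $sp<n$. The $p$-th powers of the $L_p$-norms of the oscillations of separated functions add up. So scaling and \eqref{eq:upper} give
\[
\|g\|_B\lesssim\eta+(2^{-rs}+2^{-ls})\Big(\sum_\nu w_\nu^p\|G_\nu\|_p^p\Big)^{1/p},\qquad[f\circ g]\ge[(w_\nu\,f\circ G_\nu)_\nu].
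\]
Here $2^{-rs}$ comes from the directions $x_2,\ldots,x_n$ and $2^{-ls}$ from $\|g\|_p$, and the second inequality uses only the lines on which the cut-off equals $1$. Choose $r$ large, then $l$ large, and apply Lemma~\ref{lem:bdd}.
\end{proof}

\section{A Multiplier Characterization}\label{sec:mult}

In this section $\sigma:=s-1\in(0,1/p)$, so that $M=2$.

\subsection{Some notation}
For a countable set $S$ and a function $u$ on $\R\times S$, put
\[
\omega_k(u):=\sup_{|h|\le2^{-k}}\|\Delta_hu\|_{L_p(\R\times S)},\qquad|u|_\sigma:=\|(2^{k\sigma}\omega_k(u))_{k\in\Z}\|_{\ell_q}.
\]
Then $\|u\|_p+|u|_\sigma$ is a norm for $B^\sigma_{p,q}(\R;\ell_p(S))$. For a nonnegative array $a=(a_{j,I})$, indexed by $j\in\Z$ and the dyadic intervals $I$, put
\[
\|a\|_*:=\Big\|\Big(2^{k(\sigma-1/p)}\Big(\sum_j\sum_{I\in\D_k}a_{j,I}^p\Big)^{1/p}\Big)_{k\in\Z}\Big\|_{\ell_q},\qquad(Ua)_{j,I}:=\sum_{H\supseteq I}a_{j,H}.
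\]
For an interval $J$ with endpoints $y_0,y_1$ let
\[
\beta(J):=|J|^{-1}\big|f(y_0)-2f(\tfrac{y_0+y_1}2)+f(y_1)\big|.
\]

\subsection{Statement of the result}

\begin{theorem}\label{thm:mult}
Let $1<s<\min\{1+1/p,n/p\}$ and let $f$ satisfy \eqref{eq:Lip}. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ acts on $B$;
\item $\|(\beta(2^jI)(Ua)_{j,I})_{j,I}\|_*\lesssim\|a\|_*$ for all nonnegative arrays $a$;
\item $m_f$ is bounded on $B^\sigma_{p,q}(\R;\ell_p(\Z))$;
\item $\|f\circ g\|_B\lesssim\|g\|_B$ for all $g\in B$.
\end{enumerate}
The implications \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)} do not require $s<n/p$.
\end{theorem}

The proof relies on the following estimate for step functions.

\begin{lemma}\label{lem:step}
Let $u=\sum_lu_l$ be a finite sum with $u_l(\,\cdot\,,z)=\sum_\alpha c_{l,z,\alpha}1_{E_{l,z,\alpha}}$ for $z\in S$. Suppose that for each $l,z$ the $E_{l,z,\alpha}$ are intervals of length at most $9\cdot2^{-l}$ that overlap at most nine times. Then $|u|_\sigma\lesssim\|(2^{l(\sigma-1/p)}\|c_l\|_{\ell_p})_l\|_{\ell_q}$.
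\end{lemma}

\begin{proof}
We have $\omega_k(u_l)\lesssim\min\{2^{-k},2^{-l}\}^{1/p}\|c_l\|_{\ell_p}$. Now use $0<\sigma<1/p$ and \eqref{eq:conv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}
By monotone convergence, inequalities such as (ii) need only be checked for finitely supported arrays. Write $\Omega(v;I):=(\fint_I|v-\langle v\rangle_I|^p)^{1/p}$. Jensen's inequality gives
\begin{equation}\label{eq:Omega}
\sum_j\sum_{I\in\D_k}|I|\big(\Omega(v_j;I)^p+\Omega(v_j;9I)^p\big)\lesssim\omega_k(v)^p.
\end{equation}
The implication (iv)$\Rightarrow$(i) is trivial.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
Let $a$ be finitely supported. Since $f(-\,\cdot\,)$ also acts, we may assume that all intervals in its support lie in some $I_0=[0,2^N)$. We consider only the $j$ that occur in the support. After a small increase of $a$, we have $a_{j,I_0}>0$ for these $j$. Fix an integer $\kappa>1/\sigma$, so that $\kappa\ge2$, and put $\psi(t):=\min\{t,1\}^\kappa$. Write $U_{j,I}:=(Ua)_{j,I}$ and $U_j:=\sum_Ia_{j,I}1_I$. Let $S$ be the finite set of pairs $(j,i)$ such that $2^i\le U_{j,I}<2^{i+1}$ for some $I\subseteq I_0$.

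For $(j,i)\in S$, let $G=G_{j,i}$ be the increasing piecewise affine bijection from an interval $[0,t_0]$ onto $[0,2^{j+N}]$ with
\[
G'=2^j\psi\big(2^{-i}U_j(2^{-j}G)\big).
\]
Extend it to $[0,2t_0]$ by reflection and to $\R$ by zero. We give it the weight $2^{i-j}$. With $E_I:=[0,t_0]\cap G^{-1}(2^jI)$, we have almost everywhere
\[
2^{i-j}G'1_{[0,t_0]}=\sum_{I\subseteq I_0}c_{j,i,I}1_{E_I},\qquad c_{j,i,I}:=\int_{U_{j,I}-a_{j,I}}^{U_{j,I}}\psi'(2^{-i}t)\,dt.
\]
Sort the terms into layers. Layer $0$ consists of those with $U_{j,I}\ge2^i$, and layer $v\ge1$ of those with $2^{i-v}\le U_{j,I}<2^{i-v+1}$. In layer $v$ we have $|E_I|\le2^{\kappa v}|I|$, because $U_j\ge U_{j,I}$ on $I$. For fixed $j,I$, the coefficients in layer $v$ satisfy
\[
\sum_ic_{j,i,I}\lesssim2^{-(\kappa-1)v}a_{j,I}.
\]
Indeed, for $v\ge1$ there is at most one $i$, and for $v=0$ we use $\sum_i\psi'(2^{-i}t)\le2\kappa$. Apply Lemma~\ref{lem:step}, assigning $I\in\D_k$ to $l=k-\kappa v$. Then layer $v$ has seminorm
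\[
\lesssim2^{\kappa v(1/p-\sigma)-(\kappa-1)v}\|a\|_*\le2^{(1-\kappa\sigma)v}\|a\|_*,
\]
which is summable in $v$. The reflected halves have the same seminorm. Since $\osc G(t,r)\le\int_{-r}^r|\Delta_hG'(t)|\,dh$ for almost every $t$, we conclude that
\[
[(2^{i-j}G_{j,i})_{j,i}]\lesssim|(2^{i-j}G'_{j,i})_{j,i}|_\sigma\lesssim\|a\|_*.
\]

Now let $I\in\D_k$ with $I\subseteq I_0$ and $2^i\le U_{j,I}<2^{i+1}$. Then $G_{j,i}$ has constant slope $2^j$ on $E_I$. Thus $|E_I|=2^{-k}$ and
\[
2^{i-j}\osc(f\circ G_{j,i})(t,2^{-k})\ge2^{-k-3}\beta(2^jI)U_{j,I},\qquad t\in E_I.
\]
So the left-hand side of (ii) is $\lesssim[(2^{i-j}f\circ G_{j,i})_{j,i}]$, and Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Let $E_k$ be the averaging operator over $\D_k$ and $D_k:=E_{k+1}-E_k$. Given $u\in B^\sigma_{p,q}(\R;\ell_p(\Z))$, put $v:=m_fu$. Then $\|v\|_p\le L\|u\|_p$. We have $E_kv\to v$ in $L_p$ as $k\to\infty$, and $\|\Delta_hE_kv\|_p\to0$ as $k\to-\infty$. Hence Lemma~\ref{lem:step} gives $|v|_\sigma\lesssim\|(2^{k\sigma}\|D_kv\|_p)_k\|_{\ell_q}$. Write
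\[
D_kv=D_km_f(u-E_ku)+D_km_fE_ku.
\]
By \eqref{eq:Omega}, the first term has norm $\lesssim\omega_k(u)$. For $I\in\D_k$, let $a_{j,I}$ be the constant value of $|D_ku_j|$ on $I$. Then $\|a\|_*\lesssim|u|_\sigma$, again by \eqref{eq:Omega}. On $I$, the $j$-th component of the second term has modulus
\[
\beta(2^jI)|\langle u_j\rangle_I|\le\beta(2^jI)(Ua)_{j,I}.
\]
So (ii) yields $|v|_\sigma\lesssim|u|_\sigma$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(iv)}]
\emph{Step 1.} The operator $m_f$ commutes with $(u_j)_j\mapsto(u_{j-1}(2\,\cdot\,))_j$, which multiplies $\|u\|_p$ by $2^{-1/p}$ and $|u|_\sigma$ by $2^{\sigma-1/p}$. Iteration shows that (iii) implies $|m_fu|_\sigma\lesssim|u|_\sigma$.

Put $\beta^*(J):=\Omega(f';9J)$. For a finitely supported array $a$ let $u_j:=\sum_Ia_{j,I}1_{9I}$. Then $|u|_\sigma\lesssim\|a\|_*$ by Lemma~\ref{lem:step}, and
\[
\beta^*(2^jI)(Ua)_{j,I}\le\beta^*(2^jI)\langle u_j\rangle_{9I}\le\Omega((m_fu)_j;9I)+2L\,\Omega(u_j;9I).
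\]
By \eqref{eq:Omega} we obtain, for all nonnegative arrays,
\begin{equation}\label{eq:Hstar}
\|(\beta^*(2^jI)(Ua)_{j,I})_{j,I}\|_*\lesssim\|a\|_*.
\end{equation}

\emph{Step 2.} Let $g\in B$ and fix $x'$ such that $u:=g(\,\cdot\,,x')\in C_b(\R)$. For a dyadic interval $I$, let $P_I$ be the affine function that agrees with $u$ at the endpoints of $I$, let $\lambda_I$ be its slope, and put $d_I:=|I|^{-1}\sup_{3I}|u-P_I|$. Then $|\lambda_I-\lambda_{\hat I}|\le2d_{\hat I}$. Moreover $|I|d_I\lesssim\osc u(t,2|I|)$ for $t\in I$, so Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:d}
\Big\|\Big(2^{k(\sigma-1/p)}\Big(\int\sum_{I\in\D_k}d_I^p\,dx'\Big)^{1/p}\Big)_k\Big\|_{\ell_q}\lesssim\|g\|_B.
\end{equation}

If $\lambda_I\ne0$, define $j=j(I)$ by $2^j\le|\lambda_I|<2^{j+1}$. Let $I^*$ be the dyadic interval of length $|I|$ containing $2^{-j}u(t_I)$, where $t_I$ is the left endpoint of $I$. Then $P_I(3I)\subseteq2^j(9I^*)$. Comparing $f\circ u$ with $f\circ P_I$, we find
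\begin{equation}\label{eq:local}
|I|^{-1}\osc(f\circ u)(t,|I|)\lesssim d_I+2^j\beta^*(2^jI^*),\qquad t\in I.
\end{equation}
The last term can be omitted if $\lambda_I=0$, and also if $d_I>2^{j-3}$, because $\beta^*\le2L$. We call the remaining intervals \emph{flat}.

\emph{Step 3.} For $j\in\Z$ let
\[
\mathcal G_j:=\{I:2^{j-1}\le|\lambda_I|\le2^{j+2},\ d_I\le2^{j-3}\}.
\]
An interval lies in at most four of these sets. The \emph{top} of $I\in\mathcal G_j$ is the largest dyadic $T\supseteq I$ such that every dyadic $I'$ with $I\subseteq I'\subseteq T$ is in $\mathcal G_j$. It exists since $u$ is bounded. The members of $\mathcal G_j$ with a given top form a \emph{tree} $\mathcal T$.

If $I\in\mathcal G_j$, then the slopes of both children have the sign of $\lambda_I$. So the interval $u[I]:=P_I(\overline I)$ is the non-overlapping union of the corresponding intervals for the children. Within a tree, nested intervals therefore have nested images $u[\,\cdot\,]$, and disjoint intervals have non-overlapping images. Also $|u[I]|\eqsim2^j|I|$. For $I\in\mathcal T$ and dyadic $H$, write $I\sim H$ if $|H|=|I|$ and $2^jH$ meets $u[I]$. Then each $I$ is related to boundedly many $H$, and each $H$ to boundedly many $I\in\mathcal T$. Put
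\[
a^{\mathcal T}_H:=\sum_{I\in\mathcal T,\ I\sim H}d_{\hat I},\qquad
a_{j,H}:=\Big(\int\sum_{\mathcal T\text{ tree of }\mathcal G_j}(a_H^{\mathcal T})^p\,dx'\Big)^{1/p}.
\]
By \eqref{eq:d}, $\|a\|_*\lesssim\|g\|_B$.

Let $I$ be flat and $j=j(I)$. Then $I$ lies in a tree $\mathcal T$ of $\mathcal G_j$, with top $T$ say. As $\hat T\notin\mathcal G_j$, either $d_{\hat T}>2^{j-3}$ or $|\lambda_{\hat T}-\lambda_I|\ge2^{j-1}$. In both cases
\[
2^{j-3}\le\sum_{I\subseteq I'\subseteq T}d_{\widehat{I'}}\le\sum_{H\supseteq I^*}a_H^{\mathcal T}.
\]
For the second inequality, note that $u(t_I)\in u[I']$, so $I'$ is related to the ancestor of $I^*$ of length $|I'|$. In particular $I\sim I^*$. Minkowski's inequality in $(x',\mathcal T)$ now gives
\[
\int\sum_{I\in\D_k\text{ flat}}\big(2^{j(I)}\beta^*(2^{j(I)}I^*)\big)^p\,dx'\lesssim\sum_j\sum_{H\in\D_k}\big(\beta^*(2^jH)(Ua)_{j,H}\big)^p.
\]
Combining this with \eqref{eq:Hstar}, \eqref{eq:d} and \eqref{eq:local}, we get $[f\circ g]\lesssim\|g\|_B$. Now (iv) follows from \eqref{eq:upper}.
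\end{proof}

\begin{example}\label{ex:chirp}
Let $s$ be as in Theorem~\ref{thm:mult} and $K_\nu:=[2^{-\nu},2^{1-\nu})$. Let $h_J$ be the Haar function on $J$ with values $\pm1$, and define $f$ by $f(0)=0$ and
\[
f'=\sum_{\nu\ge1}2^{-\nu\sigma}\sum_{J\in\D_{2\nu},\ J\subseteq K_\nu}h_J.
\]
Then $f'$ is a pointwise multiplier of $B^\sigma_{p,q}(\R)$ for every $q$, but $f$ acts on $B$ if and only if $q=p$.
\end{example}

\begin{proof}
We have $\beta(J)=2^{-\nu\sigma}$ for the intervals in the sum and $\beta(J)=0$ for all other dyadic intervals. Let $a$ be supported in $\{j=0\}$, and let $\alpha_l$ be the $l$-th entry of the sequence defining $\|a\|_*$. On the left-hand side of (ii) only the entries $k=2\nu$ occur, and they are at most
\[
2^{\nu\sigma}\Big\|\sum_Ia_{0,I}1_I\Big\|_{L_p(K_\nu)}\le\sum_l\min\{2^{(l-\nu)(1/p-\sigma)},2^{(\nu-l)\sigma}\}\alpha_l.
\]
So (ii) holds for such arrays, and the proof of (ii)$\Rightarrow$(iii) shows that $f'$ is a multiplier. By dilation, (ii) holds uniformly for each single $j$. If $q=p$, we can sum over $j$.

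Now take the array with entries $2^{(\nu+j_\nu)(1/p-\sigma)}$ at $(j_\nu,2^{-j_\nu}K_\nu)$, $1\le\nu\le N$. The $\nu$-th entry contributes $1$ to the right-hand side of (ii) at $k=\nu+j_\nu$, and $1$ to the left-hand side at $k=2\nu+j_\nu$. For $j_\nu=-\nu$, (ii) implies $N^{1/q}\lesssim N^{1/p}$. For $j_\nu=-2\nu$ it implies the reverse inequality.
\end{proof}

\section{Level Crossings}\label{sec:cross}

Suppose that $f$ is Lipschitz and that $g\in B$ is $C^1$ on almost every line parallel to $e_1$. For $m,j\in\Z$ and $y\in\R$ put
\begin{align*}
\rho_m(y)&:=2^{msp}\osc f(y,2^{-m})^p,\\
W_j(y)&:=2^{j\gamma}\int_{\R^{n-1}}\#\{t:g(t,x')=y,\ |\partial_1g(t,x')|\ge2^j\}\,dx'.
\end{align*}

\begin{proposition}\label{prop:chain}
With $M':=(M-1)^2+1$,
\[
[f\circ g]_{M'}\lesssim\|g\|_B+\Big\|\Big(\sum_{j\in\Z}\int_\R\rho_{k-j}W_j\,dy\Big)^{1/p}_{k\in\Z}\Big\|_{\ell_q}.
\]
\end{proposition}

\begin{proof}
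Let $u:=g(\,\cdot\,,x')\in C^1(\R)$ and $I:=[t-2^{-k},t+2^{-k}]$. If $u$ is constant on $I$, then so is $f\circ u$. Otherwise define $m$ by $2^{-m-2}<|u(I)|\le2^{-m-1}$. Let $P$ be a best uniform approximation to $u$ on $I$ of degree less than $M$. As $|u-P|\le|u(I)|/2$ on $I$, the set $P(I)$ lies within distance $2^{-m}$ of $u(t')$ for each $t'\in I$. The composition of two polynomials of degree less than $M$ has degree less than $M'$. Therefore
\[
\osc^{M'}(f\circ u)(t,2^{-k})\le L\osc u(t,2^{-k})+\inf_{t'\in I}\osc f(u(t'),2^{-m}).
\]
The integral of $|u'|$ over $I\cap\{|u'|\ge2^{k-m-4}\}$ is at least $|u(I)|-2^{-m-3}\ge2^{-m-3}$. So the $p$-th power of the infimum is at most
\[
8\sum_{m\in\Z}2^{-m\gamma}\int_{I\cap\{|u'|\ge2^{k-m-4}\}}\rho_m(u(t'))\,|u'(t')|\,dt'.
\]
Integrate in $t$, which gives a factor $2^{1-k}$, apply the area formula, and integrate in $x'$. After multiplication by $2^{ksp}$, the result is a constant times $\sum_m\int\rho_mW_{k-m-4}\,dy$. The remaining term is handled by Lemma~\ref{lem:lines}.
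\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f$ act and be nonlinear. By \eqref{eq:Lip} it is not a polynomial, so $\int_{|y|\le2^{a_0}}\rho_0>0$ for some $a_0\in\N$. Fix $\Phi\in C_c^\infty(\R)$ with $\Phi(t)=t$ on $[-2,2]$. For $a,l\in\Z$ let $G_{a,l}:=2^a\Phi(2^l\,\cdot\,)$, with weight $2^{-a-l}$. Since $s-1/p=1$, scaling gives, for some $\varepsilon>0$,
\begin{align}
2^{ks}2^{-a-l}\|\osc G_{a,l}(\,\cdot\,,2^{-k})\|_p&\lesssim2^{-\varepsilon|k-l|},&&k\in\Z,\label{eq:in}\\
2^{ks}2^{-a-l}\|\osc(f\circ G_{a,l})(\,\cdot\,,2^{-k})\|_p&\ge\Big(\int_{|y|\le2^a}\rho_{k-a-l}\Big)^{1/p},&&k\ge l.\label{eq:out}
\end{align}
We apply Lemma~\ref{lem:transfer} three times, with $1\le\nu\le N$. By \eqref{eq:in}, and \eqref{eq:out} with $k=a+l$, the sequence $(G_{a_0+\nu,0})_\nu$ gives $N^{1/q}\lesssim N^{1/p}$, and the sequence $(G_{a_0+\nu,-\nu})_\nu$ gives $N^{1/p}\lesssim N^{1/q}$. Hence $q=p$. The single function $N^{-1}\sum_\nu G_{a_0+\nu,-a_0-\nu}$ equals $t$ for $|t|\le2^{a_0+1}$ and gives $1\lesssim N^{1/q-1}$. Hence $q=1$; this is the known obstruction mentioned in the introduction.

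Now let $p=q=1$. The series in the theorem is $\sum_m\|\rho_m\|_1$. Its finiteness follows from Lemma~\ref{lem:transfer} for the single function $G_{a,0}$, using \eqref{eq:in} and \eqref{eq:out} and letting $a\to\infty$.

Conversely, let $g\in B^2_{1,1}(\R^n)\subset W^2_1(\R^n)$. For almost every $x'$, $u=g(\,\cdot\,,x')$ lies in $C^1\cap W^2_1(\R)$. Each component $I$ of $\{u'\ne0\}$ contains at most one solution of $u=y$, and
\[
\sum_j2^j\,\#\{I:\sup\nolimits_I|u'|\ge2^j\}\le2\sum_I\sup\nolimits_I|u'|\le2\|u''\|_1.
\]
Thus $\sum_j\|W_j\|_\infty\lesssim\|g\|_B$, and Proposition~\ref{prop:chain} gives
\[
[f\circ g]_{M'}\lesssim\Big(1+\sum_m\|\rho_m\|_1\Big)\|g\|_B.\qedhere
\]
\end{proof}

\section{The Critical Case}\label{sec:crit}

\subsection{Some notation}
In this section $s=n/p>1+1/p$, so that $\gamma=n-1>p$. We assume that $q>1$ and that $f$ satisfies \eqref{eq:Lip}. Put $\tau:=\min\{1,q/p\}$, so that $\|\cdot\|_{\ell_{q/p}}^\tau$ is subadditive. By definition,
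\begin{equation}\label{eq:delta}
\delta_i(f;K)^p=|K|^\gamma\int_K\rho_{i+m}\,dy\qquad\text{if }|K|=2^{-m}.
\end{equation}
We also have
\begin{equation}\label{eq:neg}
\delta_i(f;K)\le2^{i(s-1)}L|K|,
\end{equation}
which we use for $i<0$.

\subsection{Some lemmas}

\begin{lemma}\label{lem:scale}
Suppose that, for some $\eta>0$, $\Out$ is bounded on the finite families with $\In(\F)\le\eta$. Then $\Out(\F)\lesssim(1+\In(\F))^{1+\gamma/p}$ for all families.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\F$ is finite. Let $v\in\N$ be minimal with $2^{-v}\In(\F)\le\eta$. Cut each $K_\nu$ into $2^v$ equal parts $K^a_\nu$ and put $\F^a:=(K_\nu^a,l_\nu)_\nu$. Then $\In(\F^a)\le\eta$. By \eqref{eq:delta}, $\delta_{i+v}(f;K_\nu)^p=2^{v\gamma}\sum_a\delta_i(f;K_\nu^a)^p$. Hence $\Out(\F)\le2^{v\gamma/p}\sum_a\Out(\F^a)$.
\end{proof}

The next lemma is the main step. It dominates the level crossings of an arbitrary $g\in B$ by those of disjoint linear pieces.

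\begin{lemma}\label{lem:dom}
There are $c>0$ and $c_0\in\N$ with the following property. For each $g\in B$ there are families $\F_u$, $u\in\N$, with $\In(\F_u)\lesssim2^u\|g\|_B$ such that, for all $k\in\Z$,
\[
\sum_j\int\rho_{k-j}W_j\,dy\lesssim\sum_{u,v\in\N}2^{-c2^{u/2}}2^{-v(\gamma-p)}\sum_{(K,l)\in\F_u}\delta_{k+v+c_0-l}(f;K)^p.
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:lines} and consider only lines with $\sum_lh_l(x')<\infty$. Put $\mu_Q:=c_Q/\ell(Q)$ and $\Gamma(x):=\sum_{Q\ni x}\mu_Q$. Then $|\partial_1g|\le\Gamma<\infty$. For $R\in\D_l$ with centre $x_R$, let $y_R:=\sum_{l'<l}g_{l'}(x_R)$. Applying the mean value theorem to the $g_{l'}$ with $l'<l$, and the bound $|g_{l'}|\le c_Q$ on $Q\in\D_{l'}$ to the others, we get
\begin{equation}\label{eq:value}
|g(x)-y_R|\le n\,\ell(R)\Gamma(x),\qquad x\in R.
\end{equation}

\emph{Step 1: the families.} Fix $p_1\in(p,\gamma)$ and define $\varepsilon>0$ by $2\varepsilon=\gamma/p_1-1$. For $R\in\D_l$, $l\in\Z$, put
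\[
A_R:=\sup_{i\in\N}2^{-\varepsilon i}\Big(\sum_{Q\in\D_{l+i},\ Q\subseteq R}c_Q^p\Big)^{1/p},\qquad\Lambda_R:=A_R/\ell(R).
\]
Then $\mu_R\le\Lambda_R\le2^{1+\varepsilon}\Lambda_{\hat R}$ and
\begin{equation}\label{eq:A}
\Big(\sum_{R\in\D_l}A_R^p\Big)^{1/p}\le\sum_{i\in\N}2^{-\varepsilon i}b_{l+i}.
\end{equation}
In particular $\Lambda_R\to0$ as $\ell(R)\to\infty$. For $a\in\Z$, let $\mathcal R_a$ be the set of maximal dyadic cubes with $\Lambda_R>2^a$. These satisfy $\Lambda_R\eqsim2^a$. Fix $c_0$ with $2^{c_0}\ge4n$, and let $K_{a,R,u}$ be the interval with centre $y_R$ and length $2^{a+u+c_0}\ell(R)$. Let $\F_u$ consist of the pairs $(K_{a,R,u},l)$ with $a,l\in\Z$ and $R\in\mathcal R_a\cap\D_l$. A cube lies in boundedly many $\mathcal R_a$, and $|K_{a,R,u}|\lesssim2^uA_R$. So \eqref{eq:A} and \eqref{eq:conv} give $\In(\F_u)\lesssim2^u\|g\|_B$.

\emph{Step 2: crossings in one cube.} Fix $a$ and $R\in\mathcal R_a\cap\D_l$. For $x'\in R'$ and $i\in\N$ put
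\[
\varphi_i(x'):=\Big(\sum_{Q\in\D_{l+i},\ Q\subseteq R,\ x'\in Q'}\mu_Q^p\Big)^{1/p},\qquad H_i:=2^{-a}\sum_{i'\ge i}\varphi_{i'}.
\]
The function $\varphi_i$ is constant on each of $2^{i\gamma}$ congruent subcubes of $R'$, and the $\ell_p$-norm of these values is at most $2^{(1+\varepsilon)i}\Lambda_R$. As $p_1>p$,
\[
\Big(\fint_{R'}\varphi_i^{p_1}\Big)^{1/p_1}\le2^{-i\gamma/p_1}2^{(1+\varepsilon)i}\Lambda_R\lesssim2^{a-\varepsilon i},\quad\text{so}\quad\Big(\fint_{R'}H_i^{p_1}\Big)^{1/p_1}\lesssim2^{-\varepsilon i}.
\]
Let $i_u:=\lfloor2^{u/2-4}\rfloor$. Put $Z_{a,R,0}:=R'$ and $Z_{a,R,u}:=\{x'\in R':H_{i_u}(x')\ge1/8\}$ for $u\ge1$. The inequalities of Chebyshev and H\"older give, for some $c>0$,
\begin{equation}\label{eq:Z}
\int_{Z_{a,R,u}}(1+H_0)^p\,dx'\lesssim2^{-\varepsilon(p_1-p)i_u}\ell(R)^\gamma\lesssim2^{-c2^{u/2}}\ell(R)^\gamma.
\end{equation}

Let $V(w):=\sup(\sum_\alpha|w(t_{\alpha+1})-w(t_\alpha)|^p)^{1/p}$ be the $p$-variation, the supremum being over increasing finite sequences in $I_R$. It is a seminorm. Comparison with the variation of $|w|^{p-1}w$ shows that $V(w)^p\lesssim\int_{I_R}|w|^{p-1}|w'|$. Hence $V(\partial_1g_{l+i}(\,\cdot\,,x'))\lesssim\varphi_i(x')$ for $i\in\N$. For $l'<l$, the ancestor $Q\in\D_{l'}$ of $R$ has $\mu_Q\le2^a$, so
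\[
V(\partial_1g_{l'}(\,\cdot\,,x'))\le\ell(R)\sup_Q|\partial_1^2g_{l'}|\le2^{l'-l}2^a.
\]
Altogether $V(\partial_1g(\,\cdot\,,x'))\lesssim2^a(1+H_0(x'))$. By Rolle's theorem, $\partial_1g$ vanishes between any two solutions of $g(t,x')=y$. It follows that, for all $j$ and $y$,
\begin{equation}\label{eq:count}
\#\{t\in I_R:g(t,x')=y,\ |\partial_1g(t,x')|\ge2^j\}\lesssim1+2^{(a-j)p}(1+H_0(x'))^p.
\end{equation}

\emph{Step 3: assigning points to cubes.} Let $|\partial_1g(x)|\ge2^j$ and define $v\in\N$ by $2^{j+v}\le\Gamma(x)<2^{j+v+1}$. We claim that there are $u\in\N$ and $R\in\mathcal R_a$, where $a=j+v-u$, such that
\begin{equation}\label{eq:claim}
x\in R,\qquad x'\in Z_{a,R,u},\qquad g(x)\in K_{a,R,u}.
\end{equation}
The third property follows from the first by \eqref{eq:value}.

If $x$ lies in a cube of $\mathcal R_{j+v}$, take $u=0$. Otherwise, for each $Q\ni x$ with $\mu_Q>0$, there is an integer $a(Q)<j+v$ with
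\[
2^{a(Q)}<\max_{\tilde Q\supseteq Q}\Lambda_{\tilde Q}\le2^{a(Q)+1}.
\]
Since $\sum_{u\ge1}2^{-u/2-2}<1$, there is a $u\ge1$ such that, with $a=j+v-u$,
\[
\sum_{Q\ni x,\ a(Q)=a}\mu_Q\ge2^{j+v-u/2-2}=2^{a+u/2-2}.
\]
All cubes in this sum lie in the cube $R\in\mathcal R_a$ that contains $x$, and they satisfy $\mu_Q\le2^{a+1}$. Those with $\ell(Q)>2^{-i_u}\ell(R)$ contribute at most $i_u2^{a+1}\le2^{a+u/2-3}$. The others contribute at most $2^aH_{i_u}(x')$. Hence $H_{i_u}(x')\ge1/8$, which proves the claim.

\emph{Step 4: summation.} Since $a-j\le v$, \eqref{eq:Z}, \eqref{eq:count} and \eqref{eq:claim} yield
\[
W_j\lesssim\sum_{u,v\in\N}2^{-c2^{u/2}}2^{j\gamma+vp}\sum_{R\in\mathcal R_{j+v-u}}\ell(R)^\gamma1_{K_{j+v-u,R,u}}.
\]
For $R\in\D_l$, the interval $K$ in this sum has length $2^{j+v+c_0-l}$. So by \eqref{eq:delta},
\[
2^{j\gamma}\ell(R)^\gamma\int_K\rho_{k-j}\,dy=2^{-(v+c_0)\gamma}\delta_{k+v+c_0-l}(f;K)^p.
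\]
Summation over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:unif}
Condition \eqref{eq:unif} holds if and only if
\[
\Theta:=\sup_{|K|=1}\|(\delta_i(f;K))_{i\in\Z}\|_{\ell_q}<\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:neg}, only $i\ge0$ matters. Assume \eqref{eq:unif}. Take $\chi$ supported in $[-3,3]$ with $\chi=1$ on $[-2,2]$, and put $\phi_z:=\chi f'(\,\cdot\,+z)$. The compactly supported primitives of $\phi_z-\phi_z(\,\cdot\,-6)$ are bounded in $B^s_{p,q}(\R)$, and on $[-2,2]$ they differ from $f(\,\cdot\,+z)$ by constants. So Lemma~\ref{lem:lines} in dimension one gives $\Theta<\infty$.

Conversely, let $\Theta<\infty$ and $F_z:=f(\,\cdot\,+z)-f(z)$. Given $\chi$, take $\tilde\chi\in C_c^\infty(\R)$ equal to $1$ near its support. Multiplying approximating polynomials, we get
\[
\osc^{2M}(\tilde\chi F_z)(y,r)\lesssim_{\tilde\chi}\osc F_z(y,r)+r^M,\qquad r\le1,
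\]
and the left-hand side vanishes outside a fixed interval. By \eqref{eq:diff}, the $\tilde\chi F_z$ are bounded in $B^s_{p,q}(\R)$. Since $\chi f'(\,\cdot\,+z)=\chi\,(\tilde\chi F_z)'$, \eqref{eq:unif} follows.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume \eqref{eq:test} and let $g\in B$. Proposition~\ref{prop:chain} and Lemmas \ref{lem:scale} and \ref{lem:dom} give
\[
[f\circ g]_{M'}^{p\tau}\lesssim\|g\|_B^{p\tau}+\sum_{u,v\in\N}\Big(2^{-c2^{u/2}}2^{-v(\gamma-p)}(1+2^u\|g\|_B)^{p+\gamma}\Big)^\tau<\infty.
\]
So $f$ acts.

Conversely, let $f$ act, and let $\F=(K_\nu,l_\nu)_\nu$ be finite with $\In(\F)\le\eta$. Denote the centre of $K_\nu$ by $y_\nu$. Fix $\theta,\Phi\in C_c^\infty(\R^n)$ with $\theta=1$ near $0$ and $\Phi(x)=x_1$ on $[-2,2]^n$. The function $\theta_N:=N^{-1}\sum_{l=1}^N\theta(2^l\,\cdot\,)$ equals $1$ near $0$, and $\|\theta_N\|_B\lesssim N^{1/q-1}\to0$ by \eqref{eq:bumps}. Choose $N$ with $\|\theta_N\|_B\sum_\nu|y_\nu|\le\eta$. Then choose $r$ so large that, for all $\nu$, $l_\nu+r\ge0$ and $\theta_N=1$ on the support of $\Phi(2^{l_\nu+r}\,\cdot\,)$. With points $x_\nu$ far apart, put
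\[
g(x):=\sum_\nu\Big(y_\nu\theta_N(x-x_\nu)+|K_\nu|\Phi\big(2^{l_\nu+r}(x-x_\nu)\big)\Big).
\]
By \eqref{eq:bumps}, $\|g\|_B\lesssim\eta$. For small $\eta$, Lemma~\ref{lem:bdd} thus gives $[f\circ g]\le C_0$.

Let $Q_\nu$ be the cube with centre $x_\nu$ and side length $2^{-l_\nu-r}$. As $sp=n$, a change of variables gives
\[
2^{ksp}\int_{Q_\nu}\osc(f\circ g)(x,2^{-k})^p\,dx=\delta_{k-r-l_\nu}(f;K_\nu)^p,\qquad k\ge l_\nu+r.
\]
So the terms $\delta_i$ with $i\ge0$ contribute at most $C_0$ to $\Out(\F)$. By \eqref{eq:neg} and \eqref{eq:conv}, the others contribute $\lesssim\eta$. Now \eqref{eq:test} follows from Lemma~\ref{lem:scale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $\In(\F)\le1$, then $|K_\nu|=2^{-m_\nu}$ with $m_\nu\ge0$. Choosing unit intervals $K_\nu^*\supseteq K_\nu$, we get from \eqref{eq:delta} that
\begin{equation}\label{eq:enlarge}
\delta_i(f;K_\nu)^p\le|K_\nu|^\gamma\,\delta_{i+m_\nu}(f;K_\nu^*)^p.
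\end{equation}

(i) Testing \eqref{eq:test} on single intervals gives $\Theta<\infty$, which is \eqref{eq:unif} by Lemma~\ref{lem:unif}. Conversely, \eqref{eq:enlarge} implies
\[
\Out(\F)^{p\tau}\le\Theta^{p\tau}\sum_\nu|K_\nu|^{\gamma\tau}.
\]
From $\In(\F)\le1$ we get $\sum_\nu|K_\nu|^{\max\{p,q\}}\le1$. The assumption on $q$ says exactly that $\gamma\tau\ge\max\{p,q\}$. Hence \eqref{eq:test} holds.

(ii) Take $0\ne\psi\in C_c^\infty((0,1))$ and
\[
f(y):=\sum_{m\ge1}2^{-m(s-1/p)}\psi(2^m(y-m)).
\]
This function is smooth and satisfies \eqref{eq:Lip}. It satisfies \eqref{eq:unif} because the summands are bounded in $B^s_{p,q}(\R)$, by \eqref{eq:bumps}. Let $r\in\N$ and $K_m:=[m,m+2^{-r}]$ for $r<m\le r+N$. On $[m,m+2^{-m}]$ we have $\rho_m\gtrsim2^m$. So \eqref{eq:delta} gives $\delta_{m-r}(f;K_m)\gtrsim2^{-r\gamma/p}$.

If $q<p^2/\gamma$, take $l_m=0$ and $N=\lfloor2^{rp}\rfloor$. Then $\In(\F)\le1$ and
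\[
\Out(\F)\gtrsim N^{1/q}2^{-r\gamma/p}\to\infty\qquad(r\to\infty).
\]
If $q>\gamma$, fix a finite $q_1\in(\gamma,q]$ and take $l_m=-m$ and $N=\lfloor2^{rq_1}\rfloor$. Then $\In(\F)\le1$ and $\Out(\F)\gtrsim N^{1/p}2^{-r\gamma/p}\to\infty$. In both cases \eqref{eq:test} fails.

(iii) Put $\alpha_i:=\sup_{|K|=1}\delta_i(f;K)^p$. By \eqref{eq:neg}, $\sum_{i<0}\alpha_i<\infty$. Testing \eqref{eq:test} on families $(K_i,-i)_{0\le i\le N}$ of unit intervals, and taking $k=0$, gives $\sum_{i\ge0}\alpha_i<\infty$. Conversely, let $\In(\F)\le1$. Grouping the terms according to $(m_\nu,l_\nu)$, we obtain from \eqref{eq:enlarge}
\[
\sum_\nu\delta_{k-l_\nu}(f;K_\nu)^p\le\sum_{m\ge0}2^{-m(\gamma-p)}\sum_{l\in\Z}\alpha_{k-l+m}\lesssim\sum_{i\in\Z}\alpha_i.\qedhere
\]
\end{proof}

\begin{remark}
The proofs show that, in the situations of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, an acting function maps bounded subsets of $B$ to bounded subsets. The bound is linear in $\|g\|_B$ for $s<n/p$ and polynomial for $s=n/p$.
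\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} S.E. Allaoui and G. Bourdaud. Composition dans les espaces de Besov critiques. \emph{Ann. Fac. Sci. Toulouse Math.}, 25:875--893, 2016.

\bibitem{B91} G. Bourdaud. Le calcul fonctionnel dans les espaces de Sobolev. \emph{Invent. Math.}, 104:435--446, 1991.

\bibitem{B93} G. Bourdaud. Fonctions qui op\`erent sur les espaces de Besov et de Triebel. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 10:413--422, 1993.

\bibitem{B22} G. Bourdaud. An introduction to composition operators in Sobolev spaces. arXiv:2204.01118, 2022.

\bibitem{BK} G. Bourdaud and M.E.D. Kateb. Fonctions qui op\`erent sur les espaces de Besov. \emph{Math. Ann.}, 303:653--675, 1995.

\bibitem{BLS} G. Bourdaud, M. Lanza de Cristoforis, and W. Sickel. Superposition operators and functions of bounded $p$-variation. \emph{Rev. Mat. Iberoam.}, 22:455--487, 2006.

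\bibitem{BM} G. Bourdaud and Y. Meyer. Fonctions qui op\`erent sur les espaces de Sobolev. \emph{J. Funct. Anal.}, 97:351--360, 1991.

\bibitem{BMS} G. Bourdaud, M. Moussai, and W. Sickel. Composition operators acting on Besov spaces on the real line. \emph{Ann. Mat. Pura Appl.}, 193:1519--1554, 2014.

\bibitem{BS} G. Bourdaud and W. Sickel. Composition operators on function spaces with fractional order of smoothness. \emph{RIMS K\^oky\^uroku Bessatsu}, B26:93--132, 2011.

\bibitem{D} B.E.J. Dahlberg. A note on Sobolev spaces. \emph{Proc. Sympos. Pure Math.}, 35(1):183--185, 1979.

\bibitem{HN} L.I. Hedberg and Y. Netrusov. An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation. \emph{Mem. Amer. Math. Soc.}, 188(882), 2007.

\bibitem{J} P.W. Jones. Lipschitz and bi-Lipschitz functions. \emph{Rev. Mat. Iberoam.}, 4:115--121, 1988.

\bibitem{L} N. Lindemulder. An intersection representation for a class of anisotropic vector-valued function spaces. \emph{J. Approx. Theory}, 264:105519, 2021.

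\bibitem{Ma} V. Maz'ya. \emph{Sobolev spaces with applications to elliptic partial differential equations}. Springer, second edition, 2011.

\bibitem{Mo} M. Moussai. Composition operators on Besov spaces in the limiting case $s=1+1/p$. \emph{Studia Math.}, 241:1--15, 2018.

\bibitem{O} P. Oswald. On the boundedness of the mapping $f\to|f|$ in Besov spaces. \emph{Comment. Math. Univ. Carolin.}, 33:57--66, 1992.

\bibitem{RS} T. Runst and W. Sickel. \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}. De Gruyter, 1996.

\bibitem{T83} H. Triebel. \emph{Theory of function spaces}. Birkh\"auser, 1983.

\bibitem{T01} H. Triebel. \emph{The structure of functions}. Birkh\"auser, 2001.

\end{thebibliography}
\end{document}
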